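\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\title{Graph-like surface diffusion flow with contact angle\\ and no-flux boundary conditions:\\ a short proof of global solvability by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Giga and S.~Katayama proved that the surface diffusion flow over a half space, with an arbitrary contact angle and no flux, has a unique global smooth solution when the initial slope is close to that of the stationary plane.
We give a short self-contained proof of their theorem.
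Written for the height and the mean curvature, the problem reflects to a system in the whole space which encodes both boundary conditions.
One multiplier estimate and one contraction then give existence, uniqueness, and smoothness in the tangential and time variables.
Normal derivatives are read off from the equations.
No theory of parabolic boundary value problems is used.
\end{abstract}

\section{Introduction}\label{SI}

Let $\Gamma(t)$ be the graph of a function $u(\cdot,t)$ over $\R^N_+=\{x=(x',x_N)\mid x_N>0\}$, $N\ge1$.
In Mullins' model of thermal grooving \cite{Mu}, $\Gamma(t)$ moves with normal velocity $-\Delta_\Gamma H$, where $H$ is the mean curvature.
It meets the wall $x_N=0$ at a given angle $\pi/2-\theta$, $|\theta|<\pi/2$, and no mass crosses the wall.
Put
\[
 Q=\R^N_+\times(0,\infty),\quad \gamma=\tan\theta,\quad \omega=\sqrt{1+|\nabla u|^2},\quad
 P(p)=I_N-\frac{p\otimes p}{1+|p|^2},
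\]
and write $\nabla=(\nabla',D_N)$. The problem is
\begin{align}
 u_t+\dv\bigl(\omega P(\nabla u)\nabla H\bigr)=0,\quad H&=\dv(\nabla u/\omega) &&\text{in } Q,\label{E1}\\
 D_Nu&=\gamma\sqrt{1+|\nabla'u|^2} &&\text{on } \partial\R^N_+\times(0,\infty),\label{E2}\\
 \bigl(\omega P(\nabla u)\nabla H\bigr)_N&=0 &&\text{on } \partial\R^N_+\times(0,\infty).\label{E3}
\end{align}
The main theorem of Y.~Giga and S.~Katayama \cite[Theorem~2.1]{GK} provides a unique global solution, with scale invariant bounds on all derivatives, if the initial gradient is uniformly close to $\gamma e_N$.
The angle $\theta$ need not be small.
Our purpose is to prove this theorem more simply. The argument has three parts.
\begin{enumerate}
\item[(i)] (Reflection) Each boundary condition is the natural one for one of the two equations in \eqref{E1}. Hence the problem is equivalent to a system in $\R^N$, whose nonlinear terms are pointwise functions of $\nabla u$ and $\nabla H$.
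\item[(ii)] (Contraction) We measure H\"older continuity only in $(x',t)$. Reflection preserves such norms, and the linear estimate follows from an explicit Fourier symbol.
\item[(iii)] (Regularity) Parameters inserted in the same contraction give all derivatives in $(x',t)$ at once. The system is of first order in $x_N$ for suitable unknowns, which gives the remaining derivatives.
\end{enumerate}

For $N=1$ and small $\theta$, self-similar solutions were obtained by T.~Asai and Y.~Giga \cite{AG} under a linearized no-flux condition, and by T.~Asai and Y.~Kohsaka \cite{AK} under \eqref{E3}.
Entire graphs with small slope were treated by H.~Koch and T.~Lamm \cite{KL}.
For the full theorem, the only earlier proof known to us is that of \cite{GK}.
There the fourth order operator is expanded about a plane, and Green's formula represents the solution by volume and layer potentials.
These are estimated by V.~A.~Solonnikov's boundary Schauder theory \cite{So65}, which requires the complementing condition for two sets of boundary operators.
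Smoothness comes from an induction which applies the variable coefficient form of that theory to two differentiated problems.
None of these steps is needed below.
Our tools are elementary Fourier analysis, the contraction principle and Cauchy's estimates.

The case $N=1$ shows why reflection works for every angle. The equations \eqref{E1} can be written as
\[
 u_t=-\Bigl(\frac{H_x}{\omega}\Bigr)_x,\qquad H=\Bigl(\frac{u_x}{\omega}-\sin\theta\Bigr)_x,
\]
and the boundary conditions say that the two expressions in parentheses vanish at $x=0$.
Extend these expressions oddly, and $u$ and $H$ evenly.
The two equations then hold on $\R$ in the sense of distributions exactly when the boundary conditions hold.
After linearization the remainders may jump at $x=0$, and this is why our norms impose no regularity in the normal variable.

Several ingredients are borrowed.
That \eqref{E1} and \eqref{E3} contain the same flux is a key observation of \cite{GK}, where reflected kernels are also used; we treat the angle condition in the same way.
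The scaled norms are modeled on those of \cite{GGK,GK}.
The use of $(u,H)$ as unknowns is common in numerical analysis; see E.~B\"ansch, P.~Morin and R.~H.~Nochetto \cite{BMN}.
Schauder estimates in only some of the variables go back to P.~Fife \cite{Fi}; see also H.~Dong and S.~Kim \cite{DK}.
A multiplier approach to half space Schauder estimates is given in \cite{So16}.
The parameter trick is due to S.~Angenent \cite{An}, and we follow \cite{KL} both in applying it to rough data and in localizing linear estimates by scaling.
Recovering normal derivatives from the equation is classical.
It is used, together with parity extensions, in recent work of K.~Chen, R.~Hu and Q.-H.~Nguyen \cite{CHN} on the Dirichlet problem for mean curvature flow.

Section~\ref{SB} contains the norms and the theorem.
The reflected system is derived in Section~\ref{SR}.
Sections~\ref{SL} and~\ref{SN} treat its linear and nonlinear parts, and Section~\ref{SP} completes the proof.

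\section{Function spaces and main result}\label{SB}

For a non-integer $s>0$ we use the parabolic H\"older norm
\begin{align*}
 \|f\|_{BC^{s,s/4}}:=\sum_{\ell+4m<s}\|\nabla^\ell\partial_t^mf\|_{L^\infty}
 &+\sum_{0<s-\ell-4m<1}[\nabla^\ell\partial_t^mf]_{C_x^{s-\ell-4m}}\\
 &+\sum_{0<s-\ell-4m<4}[\nabla^\ell\partial_t^mf]_{C_t^{(s-\ell-4m)/4}},
\end{align*}
where the brackets are the H\"older seminorms in space and in time.
Let $f_R(x,t):=f(Rx,R^4t)$. The norm and the ball of \cite{GK} are
\begin{gather*}
 \|f\|_{Z^{4+\mu}}:=\sup_{R>0}\|f_R\|_{BC^{4+\mu,(4+\mu)/4}(\overline{\R^N_+}\times(1,2))},\\
 \hat B_{\delta^*}:=\bigl\{u\in C\bigl(\overline{\R^N_+}\times(0,\infty)\bigr)\bigm|\|\nabla u-\gamma_0e_N\|_{Z^{4+\mu}}\le\delta^*\bigr\}.
\end{gather*}
We say that $u$ has initial data $u_0$ if $u(\cdot,t)\to u_0$ pointwise as $t\downarrow0$.

\begin{thm}[Giga--Katayama]\label{TM}
For $\mu\in(0,1)$ and $\gamma_0\in\R$ there are $\varepsilon^*,\delta^*>0$ with the following property.
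Suppose that $u_0$ is Lipschitz on $\overline{\R^N_+}$ and that
\[
 |\gamma-\gamma_0|<\varepsilon^*,\qquad \|\nabla u_0-\gamma_0e_N\|_{L^\infty(\R^N_+)}<\varepsilon^*.
\]
Then $\hat B_{\delta^*}$ contains exactly one solution $u$ of \eqref{E1}--\eqref{E3} with initial data $u_0$.
It lies in $C^\infty(\overline{\R^N_+}\times(0,\infty))\cap C(\overline{\R^N_+}\times[0,\infty))$, and for all $(\ell,m)\ne(0,0)$
\begin{equation}\label{Ede}
 |\nabla^\ell\partial_t^mu|\le Ct^{(1-\ell-4m)/4},\qquad |u-u_0|\le Ct^{1/4}\qquad\text{in }Q.
\end{equation}
The constant $C$ depends only on $N$, $\ell$, $m$ and an upper bound for $|\gamma|$.
\end{thm}

\begin{remark}
The existence and stability of self-similar solutions \cite[Corollaries~2.2 and~2.4]{GK} are deduced there from this statement alone, by scaling and the Arzel\`a--Ascoli theorem. We do not repeat those deductions.
\end{remark}

The proof takes place in weaker spaces, whose elements may be complex valued.
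Let $s\in\{1/2,5/2\}$ and $\alpha\in\R$.
For a function $f$ which is continuous on $\{x\in\R^N\mid x_N\ne0\}\times I$, with $I$ an interval, put
\[
 |f|_{s,I}:=\sup_{x_N\ne0}\|f(\cdot,x_N,\cdot)\|_{BC^{s,s/4}(\R^{N-1}\times I)}.
\]
Let $Y^s_\alpha$ be the Banach space of continuous scalar or vector valued functions on $\{x_N\ne0\}\times(0,\infty)$ with
\[
 \|f\|_{Y^s_\alpha}:=\sup_{R>0}R^{-\alpha}|f_R|_{s,(1,2)}<\infty.
\]
Thus $|f|\le Ct^{\alpha/4}\|f\|_{Y^s_\alpha}$.
If $I\Subset(0,\infty)$, then $|f|_{s,I}\le C_I\|f\|_{Y^s_\alpha}$, because finitely many intervals $(R^4,2R^4)$ cover $\bar I$.
The Leibniz rule gives
\begin{equation}\label{EPr}
 \|fg\|_{Y^s_\alpha}\le C\|f\|_{Y^{5/2}_0}\|g\|_{Y^s_\alpha}.
\end{equation}
Finally, $X$ consists of the pairs $U=(v,h)\in C(\R^N\times[0,\infty))\times C(\R^N\times(0,\infty))$ which are even in $x_N$ and satisfy $v(0,0)=0$ and
\[
 \|U\|_X:=\sup_{x,t}\frac{|v(x,t)-v(x,0)|}{t^{1/4}}+\|\nabla v\|_{Y^{5/2}_0}
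 +\sup_{x,t}t^{1/4}|h(x,t)|+\|\nabla h\|_{Y^{1/2}_{-2}}<\infty.
\]
Here the gradients are taken in the sense of distributions.
Since $|v|\le(|x|+t^{1/4})\|U\|_X$, this is a Banach space.

Throughout, constants depend only on $N$, on an upper bound for $|\gamma|$, and on the exponents and orders of differentiation involved.

\section{Equations in the whole space}\label{SR}

We may assume $u_0(0)=0$, since constants can be added to $u$. On $Q$ we take as unknowns
\[
 v:=u-\gamma x_N,\qquad h:=H/\cos\theta,
\]
and we put $v_0:=u_0-\gamma x_N$. For $p\in\R^N$ and $\bar p=\gamma e_N+p$, define
\[
 a(p):=\frac1{\cos\theta}\Bigl(\frac{\bar p}{\sqrt{1+|\bar p|^2}}-\sin\theta\,e_N\Bigr),\qquad
 M(p):=\cos\theta\sqrt{1+|\bar p|^2}\,P(\bar p).
\]
Since $\sqrt{1+\gamma^2}=1/\cos\theta$, we have
\begin{equation}\label{E0}
 a(0)=0,\qquad Da(0)=M(0)=P_0:=\operatorname{diag}(1,\dots,1,\cos^2\theta).
\end{equation}
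The equations \eqref{E1} become
\begin{equation}\label{ES}
 v_t+\dv\bigl(M(\nabla v)\nabla h\bigr)=0,\qquad h=\dv a(\nabla v).
\end{equation}

From now on, \emph{scalar functions on $Q$ are extended evenly in $x_N$, and a vector field $F=(F',F_N)$ is extended with $F'$ even and $F_N$ odd}.
Nonlinear expressions such as $a(\nabla v)$ and $M(\nabla v)\nabla h$ are always formed on $Q$ first and then extended.
Multiplication by the diagonal matrix $P_0$ commutes with the extension.

\begin{lem}\label{LR}
Let $u$, $u_t$ and $\nabla^\ell u$, $\ell\le4$, be continuous on $\overline{\R^N_+}\times(0,\infty)$.
Then $u$ solves \eqref{E1}--\eqref{E3} if and only if \eqref{ES} holds in $\mathcal D'(\R^N\times(0,\infty))$.
\end{lem}

\begin{proof}
If a field $F$ is $C^1$ in $x$ up to the boundary, the divergence of its extension is the even extension of $\dv F$ plus $2F_N(x',0+,t)$ times the Dirac mass in $x_N$.
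So \eqref{ES} holds in the whole space if and only if it holds in $Q$ and both $a_N(\nabla v)$ and $(M(\nabla v)\nabla h)_N$ vanish on the boundary.
The first condition is $D_Nu/\omega=\sin\theta$, which is equivalent to \eqref{E2}. The second is \eqref{E3}.
\end{proof}

We embed \eqref{ES} in a family depending on $\zeta=(y,\lambda)\in\mathbb C^{N-1}\times\mathbb C$:
\begin{equation}\label{EZ}
 v_t+(1+\lambda)\dv\bigl(M(\nabla v)\nabla h\bigr)=\tfrac14t^{-3/4}y\cdot\nabla'v,\qquad h=\dv a(\nabla v).
\end{equation}
For real $\zeta$ with $|\zeta|\le1/2$, let
\[
 (T_\zeta f)(x,t):=f\bigl(x'+t^{1/4}y,\ x_N,\ (1+\lambda)t\bigr).
\]

\begin{lem}\label{LT}
If $U\in X$ solves \eqref{ES}, then $T_\zeta U$ solves \eqref{EZ} with the same initial value of $v$, and $\|T_\zeta U\|_X\le C\|U\|_X$.
\end{lem}

\begin{proof}
The operator $T_\zeta$ commutes with $\nabla$ and with reflection, so \eqref{EZ} follows from the chain rule.
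Since $(T_\zeta f)_R=T_\zeta(f_R)$, boundedness on $Y^s_\alpha$ reduces to $|T_\zeta f|_{s,(1,2)}\le C|f|_{s,(1/2,3)}$.
This holds because $t^{1/4}y$ is Lipschitz on $(1,2)$, while $(\nabla')^kf$, $k<s$, is H\"older in $x'$ with exponent $\min(1,s-k)\ge(s-k)/4$.
Finally,
\[
 |T_\zeta v(x,t)-v(x,0)|\le t^{1/4}|y|\,\|\nabla v\|_{L^\infty}+|v(x,(1+\lambda)t)-v(x,0)|\le Ct^{1/4}\|U\|_X,
\]
and $|T_\zeta h|\le Ct^{-1/4}\|U\|_X$.
\end{proof}

\section{Linear estimates}\label{SL}

Let $L:=\dv(P_0\nabla)$, and let $b(\cdot,t)$ be the inverse Fourier transform of $e^{-t(P_0\xi\cdot\xi)^2}$.
Then $b(x,t)=t^{-N/4}b(t^{-1/4}x,1)$, where $b(\cdot,1)$ is a Schwartz function of integral one which is even in $x_N$.
Hence
\begin{equation}\label{Eb}
 \|\nabla^\ell\partial_t^mb(\cdot,t)\|_{L^1(\R^N)}\le Ct^{-(\ell+4m)/4}.
\end{equation}
For $f\in Y^s_\alpha$ with $\alpha>-4$, the Duhamel integral
\[
 (Vf)(t):=\int_0^tb(\cdot,t-t')*f(\cdot,t')\,dt'
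\]
converges, and $(\partial_t+L^2)Vf=f$ in $\mathcal D'(\R^N\times(0,\infty))$.

To estimate $V$ we recall, with its proof, the classical dyadic description of H\"older norms.
Let $(\xi',\tau)$ be dual to $(x',t)$.
Fix $\eta\in C_c^\infty(\R^{N-1}\times\R)$ equal to $1$ near the origin.
Put $\eta_j:=\eta(2^{-j}\xi',2^{-4j}\tau)$, $\phi_0:=\eta_0$ and $\phi_j:=\eta_j-\eta_{j-1}$ for $j\ge1$.
The multipliers $\phi_j(D)$ act in $(x',t)$ for each fixed $x_N$.

\begin{lem}\label{LD}
Let $s\in\{1/2,5/2\}$.
If $|F|_{s,\R}<\infty$, then $F=\sum_{j\ge0}F_j$ uniformly, where $F_j=\phi_j(D)F$, and
\begin{equation}\label{ED}
 \sup|(\nabla')^k\partial_t^nF_j|\le B\,2^{j(k+4n-s)}\qquad(j\ge0,\ k\le3,\ n\le1)
\end{equation}
with $B=C|F|_{s,\R}$.
Conversely, any sequence of functions which are continuous off $x_N=0$, smooth in $(x',t)$, and satisfy \eqref{ED} has $|\sum_jF_j|_{s,\R}\le CB$.
\end{lem}

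\begin{proof}
The partial sums $\eta_j(D)F$ are mollifications of $F$, so they converge to $F$ uniformly.
The bound for $j=0$ is clear.
For $j\ge1$, the kernel of $2^{-j(k+4n)}(\nabla')^k\partial_t^n\phi_j(D)$ is $2^{j(N+3)}\kappa(2^jz,2^{4j}t')$, where $\kappa$ is a fixed Schwartz function all of whose moments vanish.
By Taylor's formula, $F(x'-z,x_N,t-t')$ differs from a polynomial in $z$ by at most $C|F|_{s,\R}(|z|^s+|t'|^{s/4})$.
This gives \eqref{ED}.

Conversely, $\sum_j(\nabla')^kF_j$ converges uniformly for $k<s$, with sum bounded by $CB$.
Its increment over a time step $t'$ is at most
\[
 CB\sum_j2^{j(k-s)}\min(1,2^{4j}|t'|)\le CB|t'|^{(s-k)/4}.
\]
For $k=s-1/2$, its increment over a tangential step $z$ is at most $CB\sum_j2^{-j/2}\min(1,2^j|z|)\le CB|z|^{1/2}$.
\end{proof}

\begin{lem}[Estimate for the Duhamel integral]\label{LV}
Let $r,s\in\{1/2,5/2\}$, $\alpha>-4$ and $m\in\{0,1\}$, and let $\beta$ be a multi-index with $|\beta|\le4$.
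Assume that
\[
 d:=4-|\beta|-4m\ge r-s.
\]
Then, for $f\in Y^s_\alpha$, the distribution $D_x^\beta\partial_t^mVf$ on $\R^N\times(0,\infty)$ is a function in $Y^r_{\alpha+d}$, and
\[
 \|D_x^\beta\partial_t^mVf\|_{Y^r_{\alpha+d}}\le C\|f\|_{Y^s_\alpha}.
\]
\end{lem}

\begin{proof}
We have $(D_x^\beta\partial_t^mVf)_R=R^dD_x^\beta\partial_t^mV(f_R)$ and $\|f_R\|_{Y^s_\alpha}=R^\alpha\|f\|_{Y^s_\alpha}$.
So it suffices to work on $1<t<2$ and to bound $|D_x^\beta\partial_t^mVf|_{r,(1,2)}$ when $\|f\|_{Y^s_\alpha}=1$.

Take $\chi\in C_c^\infty(0,\infty)$ with $\chi(t)=1$ on $[1/2,2]$.
For $1<t<2$, only times $t'<1/2$ contribute to $V((1-\chi)f)$.
By \eqref{Eb} and $\alpha>-4$, each derivative of this function is bounded there by a constant.

For the other part, put $F:=e^{-t}\chi f$ and $K:=e^{-t}b$, both extended by zero to $t\le0$.
Then $|F|_{s,\R}\le C$, and $K\in L^1(\R^{N+1})$ has Fourier transform $(1+i\tau+(P_0\xi\cdot\xi)^2)^{-1}$.
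Choose $\psi\in C_c^\infty(\R^{N-1}\times\R)$ such that $\psi(2^{-j}\xi',2^{-4j}\tau)=1$ on $\operatorname{supp}\phi_j$.
We use one $\psi$ for $j=0$, and another, vanishing near the origin, for all $j\ge1$.
With $F_j=\phi_j(D)F$ and convolution in $\R^{N+1}$, we have in the sense of distributions
\begin{equation}\label{ESum}
 e^{-t}D_x^\beta\partial_t^mV(\chi f)=D_x^\beta(1+\partial_t)^m(K*F)=\sum_j\nu_j*F_j,
\end{equation}
where $\nu_j$ is defined by
\[
 \hat\nu_j(2^j\xi,2^{4j}\tau)=2^{-jd}\,\psi_j\frac{(i\xi)^\beta}{q_j},\quad
 \psi_j:=(2^{-4j}+i\tau)^m\psi(\xi',\tau),\quad
 q_j:=2^{-4j}+i\tau+(P_0\xi\cdot\xi)^2.
\]

We claim that $\nu_j$ is a measure of total variation at most $C2^{-jd}$.
On the support of $\psi$ we have $|q_j|\ge C^{-1}(1+\xi_N^4)$, uniformly in $j$.
As a polynomial in $\xi_N$, $q_j$ has degree four and leading coefficient $\cos^4\theta$.
Since $|\beta|\le4$, we can write $(i\xi)^\beta=cq_j+\rho_j$, where $c$ is a constant and $\rho_j$ has degree at most three in $\xi_N$. Thus
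\[
 \psi_j(i\xi)^\beta/q_j=c\psi_j+\psi_j\rho_j/q_j.
\]
The inverse transform of the first term is a Schwartz function of $(x',t)$, bounded in $L^1$ uniformly in $j$, times the Dirac mass in $x_N$.
The second term vanishes for $(\xi',\tau)$ outside a fixed compact set, and it and all its derivatives are $O((1+|\xi_N|)^{-1})$, uniformly in $j$.
It is therefore bounded in the Sobolev space $H^{N+1}(\R^{N+1})$.
By Plancherel's theorem and the Cauchy--Schwarz inequality, its inverse transform is bounded in $L^1(\R^{N+1})$.
Dilating a symbol does not change the total variation of its kernel, so the claim follows.

This description of $\nu_j$ also shows that $\nu_j*F_j$ is continuous off $x_N=0$.
By the claim and $s+d\ge r$, these functions satisfy \eqref{ED} with $r$ in place of $s$ and $B=C$.
Lemma~\ref{LD} now bounds the sum in \eqref{ESum} in the norm $|\cdot|_{r,\R}$, and multiplication by $e^t$ on $(1,2)$ completes the proof.
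\end{proof}

Let $\mathcal Y$ be the space of triples $(f,G,g)\in Y^{1/2}_{-3}\times Y^{1/2}_{-2}\times Y^{5/2}_0$, where $f$ is scalar and $G$, $g$ are vector fields, with the parities fixed in Section~\ref{SR}.

\begin{prop}\label{PL}
Let $(f,G,g)\in\mathcal Y$, and let $v_0$ be Lipschitz and even in $x_N$, with $v_0(0)=0$.
There is exactly one $U=(v,h)\in X$ with $v(\cdot,0)=v_0$ and
\begin{equation}\label{EL}
 v_t+Lh=f-\dv G,\qquad h=Lv+\dv g\qquad\text{in }\mathcal D'(\R^N\times(0,\infty)).
\end{equation}
The linear map $S:(v_0,(f,G,g))\mapsto U$ satisfies $\|U\|_X\le C_0\bigl(\|\nabla v_0\|_{L^\infty}+\|(f,G,g)\|_{\mathcal Y}\bigr)$.
\end{prop}

\begin{proof}
Let $w(\cdot,t):=b(\cdot,t)*v_0$ and
\begin{align*}
 v&:=w+Vf-\dv VG-L\dv Vg,\\
 h&:=Lw+LVf-L\dv VG+\partial_t\dv Vg.
\end{align*}
These functions are even in $x_N$, and \eqref{EL} follows from $(\partial_t+L^2)w=0$ and $(\partial_t+L^2)V=\mathrm{id}$.
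The scaling of $b$ gives $|w-v_0|\le Ct^{1/4}\|\nabla v_0\|_{L^\infty}$.
From \eqref{Eb}, $\nabla w=b*\nabla v_0$ and $w_t=-L^2w$, we get $|\nabla^\ell\partial_t^mw|\le Ct^{(1-\ell-4m)/4}\|\nabla v_0\|_{L^\infty}$ for $(\ell,m)\ne(0,0)$.
Hence $\|(w,Lw)\|_X\le C\|\nabla v_0\|_{L^\infty}$.

Every other term of $v$, $\nabla v$, $h$ and $\nabla h$ contains at most four spatial derivatives.
Lemma~\ref{LV} applies to it with the following value of $d$ and target space:
\[
\begin{array}{c|ccc|c}
 & f\in Y^{1/2}_{-3} & G\in Y^{1/2}_{-2} & g\in Y^{5/2}_0 & \text{target}\\[2pt]\hline
 v & 4 & 3 & 1 & Y^{1/2}_1\rule{0pt}{13pt}\\[2pt]
 \nabla v & 3 & 2 & 0 & Y^{5/2}_0\\[2pt]
 h & 2 & 1 & -1 & Y^{1/2}_{-1}\\[2pt]
 \nabla h & 1 & 0 & -2 & Y^{1/2}_{-2}
\end{array}
\]
This gives the estimate and the initial condition.
The functions $v$ and $h$ are continuous across $x_N=0$ because their distributional gradients are locally bounded. So $U\in X$.

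If $(v,h)$ is the difference of two solutions, then $v_t+L^2v=0$ and $|v|\le Ct^{1/4}$.
So $e^{-t}v$, extended by zero to $t<0$, is a bounded continuous function on $\R^{N+1}$ annihilated by $1+\partial_t+L^2$.
The symbol of this operator has modulus at least one. Hence $v=0$ and $h=Lv=0$.
\end{proof}

\section{Estimates of nonlinear terms}\label{SN}

The system \eqref{EZ} is \eqref{EL} with $(f,G,g)=\mathcal N(U,\zeta)$, where
\[
 \mathcal N(U,\zeta):=\Bigl(\tfrac14t^{-3/4}y\cdot\nabla'v,\ \ \bigl((1+\lambda)M(\nabla v)-P_0\bigr)\nabla h,\ \ a(\nabla v)-P_0\nabla v\Bigr).
\]
For small complex arguments, $a$ and $M$ are defined by their Taylor series at $0$.

\begin{prop}\label{PN}
There is $\delta\in(0,1/2)$ such that the following holds whenever $\varepsilon:=\|\nabla v_0\|_{L^\infty}\le\delta/(2C_0)$.
For $|\zeta|<\delta$, the system \eqref{EZ} has exactly one solution $U_\zeta\in X$ with $v(\cdot,0)=v_0$ and $\|U_\zeta\|_X\le\delta$.
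The map $\zeta\mapsto U_\zeta\in X$ is holomorphic, $\|U_\zeta\|_X\le2C_0\varepsilon$, and $U_\zeta$ is real for real $\zeta$.
\end{prop}

\begin{proof}
The functions $a$ and $M$ are holomorphic and bounded on a complex neighborhood of $0$, uniformly for bounded $\gamma$.
Insert their Taylor series in $\mathcal N$, and use \eqref{EPr} and $t^{-3/4}\in Y^{1/2}_{-3}$.
This writes $\mathcal N$ as a $\mathcal Y$-valued power series in $(U,\zeta)\in X\times\mathbb C^N$, whose term of degree $n$ comes from an $n$-linear map of norm at most $C^n$.
By \eqref{E0} there are no terms of degree $0$ or $1$, and $\mathcal N(0,\zeta)=0$.
So $\mathcal N$ is holomorphic near the origin and, for small $\delta$,
\[
 \|\mathcal N(U,\zeta)-\mathcal N(\tilde U,\zeta)\|_{\mathcal Y}\le C\delta\|U-\tilde U\|_X
 \quad\text{if }\|U\|_X,\ \|\tilde U\|_X,\ |\zeta|\le\delta.
\]
Fix $\delta$ with $C_0C\delta\le1/2$.
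On the ball $\|U\|_X\le\delta$, the map $U\mapsto S(v_0,\mathcal N(U,\zeta))$ has Lipschitz constant at most $1/2$, and its value at $0$ has norm at most $C_0\varepsilon\le\delta/2$.
It therefore has a unique fixed point $U_\zeta$ in this ball, and $\|U_\zeta\|_X\le2C_0\varepsilon$.
By Proposition~\ref{PL}, the fixed points are exactly the solutions of \eqref{EZ} with initial value $v_0$.
The iterates starting from $0$ are holomorphic in $\zeta$ and real for real $\zeta$.
They converge uniformly in $\zeta$, so $U_\zeta$ has the same two properties.
\end{proof}

\section{Proof of the main result}\label{SP}

\begin{proof}[Proof of Theorem~\ref{TM}]
We take $\varepsilon^*\le1$, so that $|\gamma|\le|\gamma_0|+1\le|\gamma|+2$.
Thus all constants are uniform in $\gamma$ for given $\gamma_0$, and are also controlled by a bound for $|\gamma|$.
Note that $\varepsilon=\|\nabla v_0\|_{L^\infty}<2\varepsilon^*$.
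Let $\varepsilon^*$ be small, and let $U=(v,h)$ be the solution of \eqref{ES} given by Proposition~\ref{PN} for $\zeta=0$.
We first show that
\begin{equation}\label{EAll}
 |\nabla^\ell\partial_t^mv|\le C\varepsilon\,t^{(1-\ell-4m)/4}\quad\text{in }Q,\qquad(\ell,m)\ne(0,0).
\end{equation}
The scaling $(v,h)\mapsto(R^{-1}v_R,Rh_R)$ preserves \eqref{ES}, the norm of $X$, and $\varepsilon$.
So it suffices to prove \eqref{EAll} on $Q_1:=\R^N_+\times(1,2)$.

\medskip\noindent\emph{Step 1: tangential and time derivatives.}
By Lemma~\ref{LT}, $\|T_\zeta U\|_X\le C\varepsilon\le\delta$ if $\varepsilon^*$ is small.
The uniqueness in Proposition~\ref{PN} gives $T_\zeta U=U_\zeta$ for real $\zeta$ with $|\zeta|<\delta$.
The values of $v$, $\nabla v$, $h$, $\nabla h$ at a point of $Q$ are bounded linear functionals on $X$.
Hence these four functions are smooth in $(x',t)$, and
\[
 t^{k/4+m}(\nabla')^k\partial_t^mU=\nabla_y^k\partial_\lambda^mU_\zeta\big|_{\zeta=0},
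\]
with the same identity for the gradients.
By Cauchy's estimates, the right-hand side has norm at most $C\varepsilon$ in $X$.
If $(k,m)\ne(0,0)$, its first component vanishes at $t=0$, because $v_0$ does not depend on $\zeta$.
Consequently $v_t$, $\nabla v$, $h$, $\nabla h$ and all their derivatives in $(x',t)$ are continuous and $O(\varepsilon)$ on $Q_1$.

\medskip\noindent\emph{Step 2: normal derivatives.}
Put $A:=a(\nabla v)$, $J:=M(\nabla v)\nabla h$ and
\[
 W:=(v_t,\ \nabla'v,\ h,\ \nabla'h,\ A_N,\ J_N).
\]
With $\sigma:=\sin\theta+A_N\cos\theta$, the definitions of $A_N$ and $J_N$ can be solved for the normal derivatives:
\[
 D_Nv=\sigma\sqrt{\frac{1+|\nabla'v|^2}{1-\sigma^2}}-\gamma,\qquad
 D_Nh=\frac{J_N-\sum_{i<N}M_{Ni}(\nabla v)D_ih}{M_{NN}(\nabla v)}.
\]
Both denominators equal $\cos^2\theta$ at $W=0$, and $W=O(\varepsilon)$ on $Q_1$.
So, for small $\varepsilon^*$, the quantities $\nabla v$, $\nabla h$, $A$ and $J$ are smooth functions of $W$ which vanish at $W=0$.
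In $\mathcal D'(Q_1)$ we have
\begin{gather*}
 D_Nv_t=\partial_t(D_Nv),\qquad D_N\nabla'v=\nabla'(D_Nv),\qquad D_N\nabla'h=\nabla'(D_Nh),\\
 D_NA_N=h-\sum_{i<N}D_iA_i,\qquad D_NJ_N=-v_t-\sum_{i<N}D_iJ_i,
\end{gather*}
the second line being \eqref{ES}. Together with the formula for $D_Nh$, this says that
\begin{equation}\label{EW}
 D_NW=\Psi(W,\nabla'W,\partial_tW),\qquad\Psi\text{ smooth},\quad\Psi(0)=0.
\end{equation}
Suppose that each derivative of $W$ involving at most $n$ differentiations in $x_N$, and any number in $(x',t)$, is continuous and $O(\varepsilon)$ on $Q_1$.
For $n=0$ this follows from Step~1.
By the chain rule, the right-hand side of \eqref{EW} has the same property, so $W$ has it with $n+1$ in place of $n$.
By induction, $W$ is smooth and each of its derivatives is $O(\varepsilon)$.
The same then holds for $v_t$ and $\nabla v$, which proves \eqref{EAll}.

\medskip\noindent\emph{Step 3: existence.}
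Let $u:=v+\gamma x_N$ on $\overline{\R^N_+}\times[0,\infty)$.
Since $U\in X$, the function $u$ is continuous and $|u-u_0|\le C\varepsilon t^{1/4}$.
By \eqref{EAll}, it is smooth up to the boundary for $t>0$, it satisfies \eqref{Ede}, and
\[
 \|\nabla u-\gamma_0e_N\|_{Z^{4+\mu}}\le C\varepsilon+|\gamma-\gamma_0|\le C_1\varepsilon^*.
\]
By Lemma~\ref{LR}, it solves \eqref{E1}--\eqref{E3}.

\medskip\noindent\emph{Step 4: uniqueness.}
Let $\varepsilon^*\le\delta^*\le1/2$, and let $\tilde u\in\hat B_{\delta^*}$ be any solution with initial data $u_0$.
The associated pair $\tilde U=(\tilde v,\tilde h)$ solves \eqref{ES} in the whole space by Lemma~\ref{LR}, and
\[
 \|\nabla\tilde v\|_{Y^{5/2}_0}\le C\|\nabla\tilde v\|_{Z^{4+\mu}}\le2C\delta^*.
\]
By \eqref{ES}, the functions $\tilde h$, $\nabla\tilde h$ and $\tilde v_t$ are given in $Q$ by smooth functions of $(\nabla\tilde v,\dots,\nabla^4\tilde v)$ which vanish at the origin.
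Their norms $|\cdot|_{1/2,(1,2)}$ are thus at most $C\delta^*$. Applying this to all rescalings of $\tilde U$ gives
\[
 \|\tilde h\|_{Y^{1/2}_{-1}}+\|\nabla\tilde h\|_{Y^{1/2}_{-2}}+\|\tilde v_t\|_{Y^{1/2}_{-3}}\le C\delta^*.
\]
Integration in time yields $|\tilde v-v_0|\le C\delta^*t^{1/4}$.
Hence $\tilde U\in X$ and $\|\tilde U\|_X\le C_2\delta^*$.

Now fix $\delta^*:=\min(1/2,\delta/C_2)$.
Then choose $\varepsilon^*\le\delta^*$ so small that the preceding steps apply and $C_1\varepsilon^*\le\delta^*$.
Step~3 gives $u\in\hat B_{\delta^*}$, and Proposition~\ref{PN} gives $\tilde U=U$, that is, $\tilde u=u$.
\end{proof}

\end{document}
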